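\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand\PP{\mathbb P}
\newcommand\EE{\mathbb E}
\newcommand\om{\omega}
\newcommand\la{\lambda}
\newcommand\La{\Lambda}
\newcommand\lra{\leftrightarrow}
\newcommand\pc{p_{\mathrm c}}
\newcommand\sE{\mathcal E}
\newcommand\sB{\mathcal B}

\title{Random-cluster models in non-positive curvature:\\
Extremality of the Euclidean lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Angel, Benjamini and Horesh asked whether the triangular lattice has the
largest percolation threshold of all plane triangulations with degrees at
least six. We prove that this is so for the wired random-cluster model with
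any cluster-weight $q\ge4$, and hence for the Potts model with four or more
states. The square and hexagonal lattices are extremal in the same sense.
These facts follow from a general theorem: when $q>4$, the wired measure with
isoradial weights has an infinite cluster on every rhombic surface whose cone
angles are at least $2\pi$. No periodicity is assumed, and no bound on
degrees or angles. For Bernoulli bond percolation we do not reach the proposed
bound $2\sin(\pi/18)$, but we lower the known bound from $\frac12$ to
$\sqrt2-1$.
\end{abstract}

\section{Introduction}

Negative curvature gives a cluster more room in which to grow, and is expected
to favour long-range order. A precise form of this expectation was put forward
by Angel, Benjamini and Horesh \cite[Problem 4.2]{ABH}. A plane triangulation
made of equilateral triangles has non-positive curvature when all its degrees
are at least six. They asked whether the site and bond percolation thresholds
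of such a graph are at most those of the triangular lattice, namely $\frac12$
and $2\sin(\pi/18)$ (for the latter value, see \cite{Wierman}).

For site percolation, Haslegrave and Panagiotis \cite{HP} obtained the bound
$\frac23$, and the question has recently been answered by Li \cite{Li}, whose
proof uses the symmetry between the two colours. Bond models on a
triangulation have no such symmetry. The best bound known to us for bond
percolation is $\frac12$, due to Georgakopoulos and Panagiotis \cite{GP}.

Bond percolation is the case $q=1$ of the random-cluster model, and the
question makes sense for every cluster-weight $q\ge1$. We answer it
affirmatively for all $q\ge4$. The natural setting is a plane graph in which
each edge $e$ is the diagonal of a rhombus, with angle $\theta_e$ at the
endpoints of $e$. With $\sqrt q=2\cosh\la$, the edge receives the isoradial
weight
\begin{equation}\label{eq:weights}
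\frac{p_e}{1-p_e}=\sqrt q\,x_e,\qquad
x_e=\frac{\sinh(\la\theta_e/\pi)}{\sinh(\la(\pi-\theta_e)/\pi)};
\end{equation}
see \cite{Kenyon,BDS}. We show that, if $q>4$ and the total angle at every
meeting point of rhombi is at least $2\pi$, the wired measure with these
weights percolates.

The proof is confined to real $\la$, and does not give the sharp bound when
$q<4$. In particular, the question for Bernoulli bond percolation remains
open. By a separate argument we prove in that case the bound
$\sqrt2-1=0.414\ldots$, to be compared with $2\sin(\pi/18)=0.347\ldots$.

Earlier exact results for $q\ge4$ concern flat surfaces. The critical points
of the square, triangular and hexagonal lattices were determined by Beffara
and Duminil-Copin \cite{BD}, and isoradial graphs were treated in \cite{BDS}.
Percolation of the critical wired measure for $q>4$ was proved on the square
lattice by Duminil-Copin, Gagnebin, Harel, Manolescu and Tassion \cite{DGHMT},
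and on doubly periodic isoradial graphs in \cite{DLM}. On hyperbolic
tessellations, critical points have been estimated through isoperimetric
constants \cite{HJL}. For the Ising model, Lis \cite{Lis} has used the
Kac--Ward operator to exclude a phase transition on general planar graphs
under conditions on sums of angles.

Our main tool is the Baxter--Kelland--Wu correspondence \cite{BKW}. On the
square lattice, a single height function is coupled to two random-cluster
configurations, one for each sign of $\la$. This observation was exploited by
Glazman and Peled \cite{GlP}, and by Ray and Spinka \cite{RS} in their short
proof of the theorem of \cite{DGHMT}, and we take it from these papers. On a
curved surface, the second configuration no longer has a random-cluster law,
since the weight of a loop depends on the curvature that it surrounds. We show
that this dependence has a favourable sign, and we compare the two
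configurations by an argument that needs no symmetry of the graph.

Definitions are given in Section \ref{sec:def} and the results in Section
\ref{sec:main}. Section \ref{sec:loops} describes the loop representation. The
case $q\ge4$ is the subject of Section \ref{sec:large}, and Bernoulli
percolation that of Section \ref{sec:perc}.

\section{Curvature and the random-cluster model}\label{sec:def}

\subsection{Tessellations}

A \emph{tessellation} is an infinite, connected, simple graph $G=(V,E)$,
embedded in the plane so that every compact set meets finitely many edges and
every face is the interior of a finite cycle. It is a \emph{triangulation} if
all faces are triangles. Vertices and faces are together called \emph{sites}.
Given angles $\theta_e\in(0,\pi)$, $e\in E$, the \emph{excess} of a vertex $v$
and of a face $f$ are
\begin{equation}\label{eq:excess}
\kappa(v)=\sum_{e\ni v}\theta_e-2\pi,\qquad
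\kappa(f)=\sum_{e\in\partial f}(\pi-\theta_e)-2\pi .
\end{equation}

\begin{definition}
The pair $(G,\theta)$ has \emph{non-positive curvature} if $\kappa(z)\ge0$ for
every site $z$.
\end{definition}

Isoradial graphs have $\kappa\equiv0$. For
$(d,k)\in\{(6,3),(4,4),(3,6)\}$, let $\mathcal G_d$ be the class of
tessellations in which every vertex has degree at least $d$ and every face has
at least $k$ sides. Each $G\in\mathcal G_d$ has non-positive curvature with
$\theta\equiv2\pi/d$. We write $\mathbb L_6$, $\mathbb L_4$, $\mathbb L_3$ for
the triangular, square and hexagonal lattices, so that
$\mathbb L_d\in\mathcal G_d$.

\subsection{Random-cluster measures}

A configuration $\om$ is identified with its set of open edges. The
random-cluster measure on a finite graph, with edge-weights $y_e=p_e/(1-p_e)$
and cluster-weight $q>0$, gives $\om$ a probability proportional to
$q^{k(\om)}\prod_{e\in\om}y_e$, where $k(\om)$ is the number of clusters.

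Let $q\ge1$. The wired measure on a finite subgraph of $G$ is obtained by
identifying the vertices incident with edges outside it. These measures
decrease, as the subgraph increases to $G$, to a limit $\phi^1_{G,y,q}$. We
say that a measure \emph{percolates} if it gives positive probability to the
existence of an infinite cluster. For constant $p_e=p$, let $\pc(G,q)$ be the
infimum of the values of $p$ at which the wired measure percolates. We shall
use the FKG inequality, the comparison between boundary conditions, and the
fact that the measures are stochastically increasing in the $y_e$ and
decreasing in $q$; see \cite[Chaps 3, 4]{Grimmett}.

By \cite{BD}, the critical weight $y$ of $\mathbb L_d$ is the positive root of
\begin{equation}\label{eq:crit}
y^3+3y^2=q\quad(d=6),\qquad y^2=q\quad(d=4),\qquad y^3=3qy+q^2\quad(d=3).
\end{equation}

\section{Main results}\label{sec:main}

\begin{thm}\label{thm:main}
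Let $(G,\theta)$ be a tessellation with non-positive curvature.
\begin{itemize}
\item[\rm(a)] Let $q>4$, and let $\la>0$ satisfy $2\cosh\la=\sqrt q$. The
wired measure with the weights \eqref{eq:weights} percolates.
\item[\rm(b)] Let $q=4$ and $\epsilon>0$. The wired measure with the weights
$y_e=2(1+\epsilon)\theta_e/(\pi-\theta_e)$ percolates.
\end{itemize}
\end{thm}

\begin{thm}[Extremality]\label{thm:ext}
For $q\ge4$ and $d\in\{3,4,6\}$,
\[
\max_{G\in\mathcal G_d}\pc(G,q)=\pc(\mathbb L_d,q).
\]
If $q>4$, the wired measure on every $G\in\mathcal G_d$ percolates at
$p=\pc(\mathbb L_d,q)$.
\end{thm}

Thus, for integer $q\ge4$, the $q$-state Potts model on any $G\in\mathcal G_d$
is spontaneously magnetized at all temperatures below the critical temperature
of $\mathbb L_d$, and also at that temperature if $q\ge5$.

\begin{thm}[Bond percolation]\label{thm:perc}
Every triangulation $T$ with all degrees at least six satisfies
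$\pc(T,1)\le\sqrt2-1$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:ext}]
Apply Theorem \ref{thm:main} with $\theta\equiv2\pi/d$. Put
$c=2\cosh(\la/3)$, so that $\sqrt q=c^3-3c$. For $d=6,4,3$, the weight
\eqref{eq:weights} equals $\sqrt q/c$, $\sqrt q$, $c\sqrt q$ respectively, and
these are the roots of \eqref{eq:crit}. When $q=4$, the roots are $1$, $2$,
$4$, which are the values of $2\theta/(\pi-\theta)$.
\end{proof}

\section{Loops on a rhombic surface}\label{sec:loops}

Let $D$ be a finite connected plane graph with angles $\theta_e$ and unbounded
face $f_\infty$. To an edge $e$ with endpoints $u,v$ and adjacent faces $f,g$,
we attach a unit rhombus $R_e=ufvg$ with angle $\theta_e$ at $u$ and $v$. The
sides of the rhombi are the \emph{corners} $(v,f)$ of $D$. Each corner belongs
to two rhombi, counted with multiplicity, and on gluing them we obtain a
sphere. It is flat except for a cone of angle $2\pi+\kappa_D(z)$ at each site
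$z$, where $\kappa_D$ is the excess \eqref{eq:excess} computed in $D$.

Given $\om$, draw in each $R_e$ two disjoint \emph{strands} that join the
midpoints of adjacent sides and meet these sides at right angles. They cut off
$u$ and $v$ if $e$ is closed, and $f$ and $g$ if $e$ is open. The strands form
disjoint \emph{loops}, which we orient with vertices on their left and faces on
their right. A strand of a closed edge turns through the angle $\theta_e$, and
a strand of an open edge through $-(\pi-\theta_e)$. Let $\tau(\ell)$ be the
total turning of the loop $\ell$, and let $V(\ell)$ be the set of vertices of
the corners that it crosses.

A loop \emph{surrounds} a site if it separates that site from $f_\infty$. We
put $\varepsilon(\ell)=1$, and call $\ell$ \emph{anticlockwise}, if $f_\infty$
lies on its right; otherwise $\varepsilon(\ell)=-1$. By the Gauss--Bonnet
formula,
\begin{equation}\label{eq:GB}
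\tau(\ell)=\varepsilon(\ell)\bigl(2\pi+K(\ell)\bigr),\qquad
K(\ell):=\sum_{z\text{ surrounded by }\ell}\kappa_D(z).
\end{equation}

The loops are the boundaries between primal and dual clusters, and have the
following standard properties.
\begin{itemize}
\item[(L1)] The number of loops is $2k(\om)+|\om|-|V(D)|$.
\item[(L2)] Each $V(\ell)$ lies in one cluster, which $\ell$ is said to
\emph{border}. A cluster is bordered by exactly one anticlockwise loop, and
this loop crosses every corner $(v,f_\infty)$ with $v$ in the cluster.
\item[(L3)] The loops surrounding a vertex $o$ are nested. If one of them is
anticlockwise, it borders the same cluster as the next one inside it or, if it
is innermost, the cluster of $o$.
\end{itemize}

\section{Proof of Theorem \ref{thm:main}}\label{sec:large}

\subsection{Outline of proof}

We couple a height function with two configurations $\om$ and $\om'$, of which
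$\om$ is dominated by the wired measure. The height tends to rise on entering
a loop of $\om$. Because of the sign of the curvature, it tends to fall on
entering a loop of $\om'$. It follows that few loops of either kind surround a
given vertex. If all clusters of $\om$ near this vertex were small, the loops
near to it could be separated from those far away. The height contributed by
the near loops is an integer, and this will be seen to be incompatible with
the opposite drifts of the far loops.

Until Section \ref{sec:four}, we fix $q>4$ and the weights $y_e=\sqrt q\,x_e$
of \eqref{eq:weights}, and we write $t=\tanh\la$.

\subsection{Two loop decompositions of a height function}

A \emph{patch} is a finite connected subgraph $D$ of $G$ whose bounded faces
are faces of $G$. Its boundary $\partial D$ is the set of its vertices incident
with $f_\infty$. Any finite connected subgraph becomes a patch on filling its
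bounded faces. Hence any finite set of vertices lies in
$D\setminus\partial D$ for some patch $D$.

Fix a patch $D$. A loop is a \emph{boundary loop} if it crosses a corner
$(v,f_\infty)$, and is \emph{interior} otherwise. An interior loop surrounds no
vertex of $\partial D$. Therefore $\kappa_D=\kappa$ at all the sites that it
surrounds, and
\begin{equation}\label{eq:Kpos}
K(\ell)\ge0\qquad\text{for every interior loop }\ell.
\end{equation}
This is our only use of the assumption on curvature.

A \emph{height function} is an integer-valued function $h$ on the sites of
$D$, with $h(f_\infty)=1$ and $h=0$ on $\partial D$, such that
$\sigma(v,f):=h(v)-h(f)$ equals $\pm1$ at every corner. It is
\emph{compatible} with $\om$ if the endpoints of each open edge have equal
height, and so do the faces adjacent to each closed edge. In this case
$\sigma$ has a constant value $\sigma(\ell)$ along each loop, and the
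\emph{jump} $\xi(\ell)=\varepsilon(\ell)\sigma(\ell)$ is the change of height
on entering $\ell$. Thus
\begin{equation}\label{eq:height}
h(z)=1+\sum_{\ell\text{ surrounding }z}\xi(\ell).
\end{equation}
For given $\om$, this is a bijection between compatible height functions and
choices of $\xi(\ell)=\pm1$ such that $\xi=-1$ on all boundary loops.

Let $s=\la/(2\pi)$ and $\Phi(h)=\sum_z\kappa_D(z)(h(z)-1)$. We define two
weights on compatible pairs by
\begin{equation}\label{eq:w}
w^\pm(\om,h)=e^{-s\Phi(h)}\prod_{e\in\om}x_e\prod_\ell
e^{\pm s\sigma(\ell)\tau(\ell)} .
\end{equation}
By \eqref{eq:height}, $\Phi(h)=\sum_\ell\xi(\ell)K(\ell)$, and by
\eqref{eq:GB}, $\sigma\tau=\xi(2\pi+K)$. Hence
\begin{equation}\label{eq:wloops}
w^+(\om,h)=\prod_{e\in\om}x_e\prod_\ell e^{\la\xi(\ell)},\qquad
w^-(\om,h)=\prod_{e\in\om}x_e\prod_\ell e^{-\la\xi(\ell)(1+K(\ell)/\pi)}.
\end{equation}

\begin{prop}\label{prop:coupling}
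There is a law $\PP=\PP_D$ of a triple $(h,\om,\om')$, with $h$ compatible
with both $\om$ and $\om'$, that has the following properties.
\begin{itemize}
\item[\rm(a)] Given $\om$, the jumps of its interior loops are independent
with mean $t$. Given $\om'$, the jumps of its interior loops are independent
with means at most $-t$.
\item[\rm(b)] Given $h$, the pairs $(\om(e),\om'(e))$ are independent, and the
law of each depends only on the values of $\sigma$ on the four sides of $R_e$.
\item[\rm(c)] If $\ell$ is a loop of $\om'$ with $\sigma(\ell)=-1$, then
$V(\ell)$ lies in one cluster of $\om$.
\item[\rm(d)] The law of $\om$ is dominated by the random-cluster measure
$\phi_D^1$ on $D$ in which $\partial D$ is wired.
\end{itemize}
\end{prop}

\begin{proof}
For fixed $h$, the weights \eqref{eq:w} factorize over edges, since
$\tau(\ell)$ is a sum over strands. Consider the factor of an edge $e$ with
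$R_e=ufvg$. If $h(u)\ne h(v)$ or $h(f)\ne h(g)$, exactly one state of $e$ is
compatible with $h$. Its two strands carry opposite values of $\sigma$, so the
factor is the same for $w^+$ and $w^-$.

Otherwise $\sigma$ is constant on the sides of $R_e$, and we call $e$ a
\emph{saddle}. Both states are now compatible, with factors
\[
e^{\pm\sigma\la\theta_e/\pi}\quad\text{(closed)},\qquad
x_e\,e^{\mp\sigma\la(\pi-\theta_e)/\pi}\quad\text{(open)}.
\]
By the definition of $x_e$, their sum does not depend on the choice of sign.
Therefore $w^+$ and $w^-$ have the same marginal on height functions.

Sample $h$ from this marginal, normalized. Then sample $\om$ and $\om'$ from
the conditional laws given by $w^+$ and $w^-$ respectively, coupling them
monotonically at each edge and independently at different edges. This gives
(b), and (a) follows from \eqref{eq:wloops} and \eqref{eq:Kpos}.

At a saddle with $\sigma=-1$, the odds of being open are $x_ee^{\la}$ for
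$\om$ and $x_ee^{-\la}$ for $\om'$. Such an edge is therefore open in $\om$ if
it is open in $\om'$. The two configurations agree away from saddles. The loop
in (c) runs along a closed walk of $\om'$-open edges that visits all of
$V(\ell)$, and any saddle on this walk has $\sigma=-1$. The walk is thus open
in $\om$, and (c) is proved.

Let $b(\om)$ be the number of clusters meeting $\partial D$. By (L2), this is
the number of boundary loops. On summing $w^+$ over the jumps, an interior
loop receives the weight $\sqrt q$ and a boundary loop the weight $e^{-\la}$.
By (L1), the law of $\om$ is proportional to
\[
q^{k(\om)-b(\om)}\bigl(\sqrt q\,e^{-\la}\bigr)^{b(\om)}\prod_{e\in\om}y_e .
\]
Since $\sqrt q\,e^{-\la}>1$ and $b$ is decreasing, this law has a decreasing
density with respect to $\phi^1_D$. Part (d) follows by the FKG inequality.
\end{proof}

\subsection{The number of loops around a vertex}

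Let $o$ be a vertex of $D$, and let $N$ and $N'$ be the numbers of interior
loops of $\om$ and $\om'$ that surround $o$. Put $M=N+N'$. At most one
boundary loop of $\om$ surrounds $o$. Let $\beta=0$ if there is one, and
$\beta=1$ otherwise, and define $\beta'$ likewise for $\om'$. By
\eqref{eq:height},
\begin{equation}\label{eq:two}
h(o)=\beta+X=\beta'+X',
\end{equation}
where $X$ and $X'$ are the sums of the jumps of the interior loops of $\om$
and $\om'$ that surround $o$.

\begin{lemma}\label{lem:nest}
There exists $C=C(q)<\infty$ such that $\EE(M^2)\le C$ for all $D$ and $o$.
\end{lemma}

\begin{proof}
A sign $\xi$ with mean at least $t$ satisfies
\[
\EE e^{\la\xi}\ge\rho:=\frac{\cosh2\la}{\cosh\la}>1,\qquad
\EE e^{-\la\xi}\le\frac1{\cosh\la}\le1 .
\]
By \eqref{eq:two}, $|X-X'|\le1$. Proposition \ref{prop:coupling}(a) now gives
\[
\EE\rho^{N}\le\EE e^{\la X}\le e^\la\,\EE e^{\la X'}\le e^\la,\qquad
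\EE\rho^{N'}\le\EE e^{-\la X'}\le e^\la\,\EE e^{-\la X}\le e^\la,
\]
and the claim follows.
\end{proof}

\subsection{Proof of part (a)}

Suppose that $\phi^1=\phi^1_{G,y,q}$ does not percolate. Fix a vertex $o$, let
$\delta>0$, and put $J=\lceil1/\delta\rceil$.

\medskip\noindent\emph{Choice of scales.}
All clusters are finite $\phi^1$-a.s. We may therefore choose finite sets of
vertices $\{o\}=\La_0\subset\La_1\subset\dots\subset\La_{2J}$, each containing
all neighbours of its predecessor, such that the events
\[
A_j=\{\text{an open path of $\om$ joins $\La_j$ to a vertex outside
$\La_{j+1}$}\}
\]
satisfy $\phi^1(A_j)<\delta$ for $0\le j<2J$. These events are increasing and
depend on finitely many edges. By Proposition \ref{prop:coupling}(d) and the
comparison between boundary conditions, there is a patch $D$ with
$\La_{2J}\subset D\setminus\partial D$ and $\PP_D(A_j)\le\delta$ for all $j$.
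We work on this patch.

For the rest of the proof, a \emph{ring} is an interior loop, of $\om$ or of
$\om'$, that surrounds $o$. There are $M$ rings. For even $j<2J$, let $Y_j$ be
the number of rings $\ell$ for which $V(\ell)$ meets $\La_{j+2}$ but not
$\La_j$. Since $\sum_jY_j\le M$, Lemma \ref{lem:nest} provides an even $j$
with $\EE Y_j\le C\delta$. Fix this $j$. A ring $\ell$ is \emph{near} if
$V(\ell)\subset\La_{j+1}$, and \emph{far} if
$V(\ell)\cap\La_{j+2}=\varnothing$. Any loop $\ell$ is called \emph{long} if
$V(\ell)$ meets both $\La_j$ and the complement of $\La_{j+1}$.

Let $A'$ be the event that $\om'$ has a long anticlockwise interior loop. Given
$\om'\in A'$, choose one such loop. By Proposition \ref{prop:coupling}(a), it
has $\sigma=\xi=-1$ with conditional probability at least $\frac12$, and in
that case $A_j$ occurs, by part (c). Hence $\PP(A')\le2\delta$, and the event
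$\sB=A_j\cup A'\cup\{Y_j\ge1\}$ satisfies
\begin{equation}\label{eq:bad}
\PP(\sB)\le(3+C)\delta .
\end{equation}

\medskip\noindent\emph{The rings when $\sB$ fails.}
Let $N_{\rm far}$ be the number of far rings of $\om$. We claim that, off
$\sB$:
\begin{itemize}
\item[(i)] every ring of $\om$ is near or far;
\item[(ii)] every ring of $\om'$ that is neither near nor far has jump $-1$;
\item[(iii)] $\beta+N_{\rm far}\ge1$.
\end{itemize}
Since $Y_j=0$, a ring that is not far has a vertex in $\La_j$, and is thus near
or long. A long loop of $\om$ would imply $A_j$, whence (i). A long ring of
$\om'$ has $\varepsilon=-1$ because $A'$ fails. It has $\sigma=1$ by
Proposition \ref{prop:coupling}(c), because $A_j$ fails. This proves (ii).

Suppose that $\beta=N_{\rm far}=0$. Then a boundary loop of $\om$ surrounds
$o$. It is anticlockwise, and borders a cluster that meets $\partial D$. By
(L3), this cluster contains either $o$ or the vertices of the outermost ring of
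$\om$. In either case it meets $\La_j$, so that $A_j$ occurs. This proves
(iii).

\medskip\noindent\emph{The near rings.}
Let $L$ and $L'$ be the sums of the jumps of the near rings of $\om$ and
$\om'$, and let
\[
\sE=\{L-L'\ge1\}.
\]
If $o$ is isolated in $\om$, the loop around it is a near ring. By Proposition
\ref{prop:coupling}(a) and (d), and since $\phi_D^1$ is dominated by product
measure,
\[
\EE(L-L')\ge\EE L\ge t\,\PP(o\text{ is isolated in }\om)\ge
c_0:=t\prod_{e\ni o}(1-p_e).
\]
The variable $L-L'$ is an integer not exceeding $M$. Therefore
$c_0\le\EE(M1_\sE)\le\sqrt{C\,\PP(\sE)}$, that is,
\begin{equation}\label{eq:Elow}
\PP(\sE)\ge c_0^2/C .
\end{equation}

\medskip\noindent\emph{The far rings.}
Let $F$ and $F'$ be the sums of the jumps of the far rings of $\om$ and $\om'$.
By \eqref{eq:two}, (i) and (ii),
\begin{equation}\label{eq:key}
L-L'\le1-\beta-F+F'+M1_\sB .
\end{equation}

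Let $E_0$ be the set of edges incident with $\La_{j+1}$. The event $\sE$ is
determined by the restrictions of $\om$ and $\om'$ to $E_0$, together with the
values of $\sigma$ on the sides of the $R_e$, $e\in E_0$. No far ring crosses
any of these sides. Condition on $\om$ and on the jumps of all its loops other
than the far rings. By Proposition \ref{prop:coupling}(b), the restriction of
$\om'$ to $E_0$ is then independent of the jumps of the far rings, and so is
$\sE$. The same holds with $\om$ and $\om'$ exchanged. By Proposition
\ref{prop:coupling}(a),
\[
\EE(F1_\sE)=t\,\EE(N_{\rm far}1_\sE),\qquad \EE(F'1_\sE)\le0 .
\]

The left side of \eqref{eq:key} is at least $1$ on $\sE$. On multiplying by
$1_\sE$ and taking expectations, we find that
\[
\EE\bigl[(\beta+tN_{\rm far})1_\sE\bigr]\le\EE(M1_\sB)\le\sqrt{C\,\PP(\sB)} .
\]
By (iii), the left side is at least $t\,\PP(\sE\setminus\sB)$. With
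\eqref{eq:bad} and \eqref{eq:Elow}, this yields
\[
t\bigl(c_0^2/C-(3+C)\delta\bigr)\le\sqrt{C(3+C)\delta}.
\]
The constants $t$, $c_0$, $C$ are positive and do not depend on $\delta$. We
have a contradiction for small $\delta$, and part (a) is proved. \qed

\subsection{Proof of part (b)}\label{sec:four}

The function $(\sinh u)/u$ is increasing and at least $1$ for $u>0$. Hence
\[
\sqrt q\,x_e\le\frac{\cosh\la\,\sinh\la}{\la}\cdot
\frac{2\theta_e}{\pi-\theta_e}.
\]
For small $\la>0$, the first factor on the right is at most $1+\epsilon$. The
measure of part (b) then has larger edge-weights and smaller cluster-weight
than that of part (a), and so dominates it. \qed

\section{Proof of Theorem \ref{thm:perc}}\label{sec:perc}

\subsection{Outline of proof}

We find in $T$ a subgraph $H$ that resembles a wedge of angle $\pi/3$ of the
triangular lattice, except that it may branch. On $H$ we use the parafermionic
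observable of Smirnov \cite{Smirnov} and Riva and Cardy \cite{RC}, summing its
local relation over a finite set as in \cite{DC}. At the cluster-weight
$q_0=2-\sqrt2$, the sides of all the branches contribute zero to this sum. The
resulting lower bound on connection probabilities passes to Bernoulli
percolation by stochastic domination, and we conclude by the argument of
Duminil-Copin and Tassion \cite{DT}.

\subsection{A branching wedge}

We first recall the layer structure of $T$. Fix a vertex $o$, and let $B_1$ be
the union of the triangles containing it. Suppose that $B_k$ is a triangulated
disc, bounded by a cycle $C_k$ each of whose vertices lies in two or three
triangles of $B_k$. Each vertex of $C_k$ then lies in at least three triangles
outside $B_k$.

Consider a path of length one or two that joins distinct vertices $u,v$ of
$C_k$ and otherwise lies outside $B_k$. With one arc of $C_k$, it bounds a disc
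whose interior is disjoint from $B_k$. By Euler's formula and the assumption on
degrees,
\[
\sum_w(3-n_w)\ge6,
\]
where $w$ runs over the boundary vertices of this disc, and $n_w$ is the number
of its triangles at $w$. The inner vertices of the arc contribute at most $0$
each, and the vertices of the path at most $2$ each. The path must therefore
have length two, so that $C_k$ has no outer chord. Moreover its middle vertex
$w$ has $n_w=1$, so that $uvw$ is a face and $uv$ is an edge of $C_k$.

For $v\in C_k$, list its neighbours outside $B_k$ as
$c_1(v),\dots,c_{m(v)}(v)$, from left to right as seen from $B_k$, and call $v$
a \emph{parent} of each. By the last paragraph, the only coincidences among
these vertices are $c_{m(u)}(u)=c_1(v)$, where $u$ is immediately to the left
of $v$ on $C_k$. They form a cycle $C_{k+1}$, bounding a disc $B_{k+1}$. A
vertex of $C_{k+1}$ has one or two parents, and lies accordingly in two or
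three triangles of $B_{k+1}$. The construction may thus be iterated, and
\begin{equation}\label{eq:m}
m(v)\ge2,\quad\text{with equality only if $v$ has two parents.}
\end{equation}

Let $C_0=\{o\}$, and let $c_1(o),c_2(o)$ be two consecutive vertices of $C_1$,
from left to right. We call $c_1(v)$ and $c_2(v)$ the \emph{left child} and
\emph{right child} of $v$, and write $\Delta_v$ for the triangle formed by $v$
and its two children. Let $H$ be the union of the $\Delta_v$ as $v$ ranges over
$o$, its children, their children, and so on. Let $H_r$ be the union of those
with $v\in C_k$ for some $k<r$.

\begin{lemma}\label{lem:H}
Every bounded face of $H_r$ is either some $\Delta_v$, or a triangle formed by
the two children of a vertex of $H$ together with a child that they share.
\end{lemma}

\begin{proof}
We show by induction on $k$ that every $u\in H\cap C_k$ with two parents is the
left child of a vertex of $H$. This is vacuous for $k\le1$. Let $u$ be a child
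of $w\in H$. If it is the right child, then $m(w)=2$, and $w$ has two parents
by \eqref{eq:m}. By induction, $w$ is the left child of a vertex of $H$. The
vertex immediately to the right of $w$ therefore belongs to $H$, and $u$ is its
left child.

Suppose now that $u,v\in H$ share a child, with $u$ on the left. Then $m(u)=2$,
so $u$ has two parents. By the above, $u$ and $v$ are the two children of a
vertex of $H$. With their shared child they bound a face of $H$.

If $H_r$ comprises $n$ triangles $\Delta_v$ and has $n'$ shared children, it
has $3n$ edges and $1+2n-n'$ vertices. By Euler's formula it has $n+n'$ bounded
faces, and we have found them all.
\end{proof}

We assign a \emph{direction} to each edge of $H_r$ at each of its endpoints, as
follows. In $\Delta_w$, with left child $u$ and right child $v$:
\begin{itemize}
\item at $w$, the edges to $u$ and $v$ have directions $\pi/6$ and $-\pi/6$;
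\item at $v$, the edges to $u$ and $w$ have directions $\pi/2$ and $5\pi/6$;
\item at $u$, the edges to $v$ and $w$ have directions $-\pi/2$ and $-5\pi/6$.
\end{itemize}
At each vertex, the directions are distinct and occur in anticlockwise order.
By Lemma \ref{lem:H}, the two directions at a corner of a bounded face differ
by $\pi/3$ modulo $2\pi$. For each of the six directions that is missing at a
vertex, we may therefore attach a pendant edge, called a \emph{stub}, in the
correct cyclic position and lying in the unbounded face. At a vertex not on
$C_r$, the stubs come in pairs, with directions $\{\pi/2,5\pi/6\}$ or
$\{-\pi/2,-5\pi/6\}$.

We apply Section \ref{sec:loops} to the enlarged graph, with
$\theta\equiv\pi/3$ and with all stubs closed. Every vertex of $H_r$ and every
bounded face has excess zero. The free end of a stub is surrounded only by its
own small loop. By \eqref{eq:GB}, every other loop satisfies
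\begin{equation}\label{eq:flat}
\tau(\ell)=2\pi\varepsilon(\ell).
\end{equation}

\subsection{The observable}

Put $a=\pi/3$, $b=2\pi/3$, $\nu=\frac34$, and
\begin{equation}\label{eq:q0}
\sqrt{q_0}=2\cos\frac{\nu\pi}2=2\sin\frac\pi8,\qquad
x_0=\frac{\sin(\nu a/2)}{\sin(\nu b/2)}=\sqrt{q_0/2}.
\end{equation}
For a finite set $S$ of vertices of $H$, let $\phi_S$ be the random-cluster
measure, with no wiring, on the subgraph of $H$ induced by $S$, with
cluster-weight $q_0$ and edge-weight $y_0=\sqrt{q_0}\,x_0$. For $v\in S$, let
$d_S(v)$ be the number of edges of $H$ from $v$ to the complement of $S$.

\begin{prop}\label{prop:flux}
For every finite $S\ni o$, we have
$\sum_{v\in S}d_S(v)\,\phi_S(o\lra v)\ge1$.
\end{prop}

\begin{proof}
Choose $r$ with $S\subset H_r\setminus C_r$. We view $\phi_S$ as a measure on
configurations of $H_r$ by closing all edges not within $S$. By (L1), it gives
weight $x_0$ to each open edge and $\sqrt{q_0}$ to each loop.

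Let $\gamma$ be the loop through the corner at $o$ between the stubs with
directions $\pm5\pi/6$. By (L2), it is the anticlockwise loop bordering the
cluster of $o$. Follow $\gamma$ from this corner, and let $W$ be $-\pi$ plus
the turning so far. By \eqref{eq:flat}, the final value of $W$ is $\pi$. The
increments of $\sin(\nu W)$ along the strands of $\gamma$ therefore have sum
$2\sin(3\pi/4)=\sqrt2$. We consider in turn the edges within $S$, the stubs,
and the edges leaving $S$.

\medskip\noindent\emph{Edges within $S$.}
Let $e$ be any edge of $H_r$, and let $\om^0$, $\om^1$ be two configurations of
$H_r$ that agree off $e$, with $e$ closed and open respectively. Suppose that
$\gamma$ enters $R_e$ in one of them. It then does so in both, and first
arrives with the same value $w$ of $W$. In one configuration, $\gamma$ uses
both strands of $R_e$. In the other, the portion of $\gamma$ between these two
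visits is detached, and forms an additional loop $\ell$. There are two cases.

\begin{itemize}
\item[(I)] \emph{The loop $\ell$ occurs in $\om^1$.} It borders the same
cluster as $\gamma$, so $\tau(\ell)=-2\pi$. In $\om^0$, the second visit begins
with $W=w+a+(b-2\pi)=w-\pi$. The changes of $W$ in $R_e$ are $w\to w+a$ and
$w-\pi\to w-b$ in $\om^0$, and $w\to w-b$ in $\om^1$.
\item[(II)] \emph{The loop $\ell$ occurs in $\om^0$.} It has on its right the
same dual cluster as $\gamma$, namely that of $f_\infty$, so
$\tau(\ell)=2\pi$. In $\om^1$, the second visit begins with
$W=w-b+(2\pi-a)=w+\pi$. The changes of $W$ in $R_e$ are $w\to w-b$ and
$w+\pi\to w+a$ in $\om^1$, and $w\to w+a$ in $\om^0$.
\end{itemize}

Let $e$ lie within $S$. The increments of $e^{i\nu W}$ in $R_e$, summed over
$\om^0$ and $\om^1$ with their weights, are proportional in the two cases to
\begin{align*}
&(e^{i\nu a}-1)(1+e^{-i\nu\pi})+\sqrt{q_0}\,x_0(e^{-i\nu b}-1)
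=2ie^{-i\nu b/2}\Bigl[2\cos\tfrac{\nu\pi}2\sin\tfrac{\nu a}2
-\sqrt{q_0}\,x_0\sin\tfrac{\nu b}2\Bigr],\\
&\sqrt{q_0}(e^{i\nu a}-1)+x_0(e^{-i\nu b}-1)(1+e^{i\nu\pi})
=2ie^{i\nu a/2}\Bigl[\sqrt{q_0}\sin\tfrac{\nu a}2
-2x_0\cos\tfrac{\nu\pi}2\sin\tfrac{\nu b}2\Bigr].
\end{align*}
Both vanish, by \eqref{eq:q0}. The mean contribution of $e$ is thus zero.

\medskip\noindent\emph{Stubs.}
Consider a stub with direction $\alpha$ at $v\in S$. By (L2), $\gamma$ crosses
it if and only if $o\lra v$. We claim that $W$ then passes from $\alpha-\pi/6$
to $\alpha+\pi/6$.

In each of (I) and (II), the value of $W$ on finally leaving $R_e$ is the same
in $\om^0$ and $\om^1$. Opening an edge of $H_r$ therefore does not alter $W$
at a corner that lies on $\gamma$ both before and after. Since $\{o\lra v\}$ is
increasing, we see by opening all edges of $H_r$ in turn that the value of $W$
at the stub is constant on this event.

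We may thus compute it when the only open edges form a path from $o$ to $v$
that passes from parent to child at each step. On following a step with
direction $\alpha'=\pm\pi/6$, the value of $W$ passes from $\alpha'-\pi/6$ to
$\alpha'-5\pi/6$, by induction along the path. After the last step, $\gamma$
turns around $v$, and $W$ increases from $\alpha'-5\pi/6$ to $\alpha'+5\pi/6$.
It remains in $[-\pi,\pi]$, as it does when $v=o$, and the claim follows.

The stub contributes $2\sin(\pi/8)\cos(3\alpha/4)$ on $\{o\lra v\}$. Since
$\cos(3\pi/8)+\cos(5\pi/8)=0$, the two stubs of each pair cancel.

\medskip\noindent\emph{Edges leaving $S$.}
An edge from $v\in S$ to the complement of $S$ is crossed by $\gamma$ at most
once, and only if $o\lra v$. Its contribution is then at most
$2\sin(\pi/8)<1$. On taking expectations, we obtain
$\sqrt2\le\sum_{v\in S}d_S(v)\phi_S(o\lra v)$.
\end{proof}

\subsection{Conclusion of the proof}

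Under $\phi_S$, the conditional probability that an edge is open, given the
other edges, is either $y_0/(y_0+1)$ or $y_0/(y_0+q_0)$. Since $q_0<1$ and
$y_0=q_0/\sqrt2$, it is at most $p_0:=\sqrt2-1$. Thus $\phi_S$ is dominated by
the product measure $P_p$ for $p\ge p_0$. By Proposition \ref{prop:flux},
\[
\psi_p(S):=\sum_{v\in S}d_S(v)\,P_p(o\lra v\text{ within }S)\ge1,
\qquad p\ge p_0,
\]
for every finite $S\ni o$, where connections are taken in $H$.

Let $u_r(p)$ be the probability that $o$ is joined to $C_r$ in $H_r$, and let
$\mathcal S$ be the set of vertices of $H_r$ that are not joined to $C_r$. On
$\{\mathcal S=S\}$ with $o\in S$, the closed pivotal edges are those leaving
$S$ from a vertex joined to $o$ within $S$. The event $\{\mathcal S=S\}$ does
not depend on the edges within $S$. By Russo's formula, as in \cite{DT},
\[
u_r'(p)=\frac1{1-p}\sum_{S\ni o}\psi_p(S)P_p(\mathcal S=S)
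\ge\frac{1-u_r(p)}{1-p},\qquad p_0\le p<1.
\]
Hence $u_r(p)\ge(p-p_0)/(1-p_0)$ for all $r$. The cluster of $o$ is infinite
with positive probability when $p>p_0$, and Theorem \ref{thm:perc} is proved.
\qed

\end{document}
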